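\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Uh}{\widehat{U}}

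\title[Components of real homogeneous spaces]
{Real homogeneous spaces with arbitrary stabilizers,\\ Reeder puzzles, and a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any connected linear algebraic $\R$-group of rank $r$, let $H$ be any $\R$-subgroup, and let $X=G/H$.
We describe the connected components of $X(\R)$ by a puzzle of Reeder type.
We prove that there are at most $\binom{2r+1}{r}$ of them, and that this bound is attained for every $r$.
For connected $H$ we find the best bound for each $G$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

All algebraic groups in this paper are linear.
Let $G$ be a connected $\R$-group, and let $r$ be its {\em rank}, that is, the dimension of a maximal torus of $G_\C$.
Let $H\subset G$ be an $\R$-subgroup, which may be disconnected and nonreductive, and set $X=G/H$.

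Borovoi and Evenor \cite{BE} asked for the number of connected components of $X(\R)$.
They showed how to find it from generalized Reeder puzzles, provided that $G$ is simply connected and absolutely simple
and $H$ is connected, simply connected and semisimple.
We drop these hypotheses and ask two questions.

\begin{question}\label{q:1}
Is there a puzzle describing $\pi_0(X(\R))$ for all $G$ and $H$?
\end{question}

\begin{question}\label{q:2}
For a given $G$, how large can $\#\pi_0(X(\R))$ be?
\end{question}

Question \ref{q:1} is answered by Theorem \ref{thm:puzzle}.
It identifies both $\pi_0(X(\R))$ and $H^1(\R,H)$ with sets of equivalence classes of labelings.
The moves come from the vertices of the Dynkin diagram of $H$ and from the component group of $H$.
The descriptions of Galois cohomology in \cite[Sections 3 and 4]{BE}, for inner and outer forms, are special cases.

Our main result concerns Question \ref{q:2}. Set
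\[ h(G)=\sup_H\ \#\pi_0\big((G/H)(\R)\big),\qquad \beta_r=\binom{2r+1}{r},\]
where $H$ runs over {\em all} $\R$-subgroups of $G$.
Since the component group of $H$ can be arbitrarily large, the puzzle does not by itself show that $h(G)$ is finite.
We prove the following analogue of Harnack's bound for real curves.

\begin{theorem}\label{thm:main}
For every connected $\R$-group $G$ of rank $r$ and every $\R$-subgroup $H$ we have
\[ \#\pi_0\big((G/H)(\R)\big)\le\binom{2r+1}{r}.\]
For every $r$ there is a pair $(G,H)$ for which equality holds.
\end{theorem}

In particular, for any action of $G$ on an $\R$-variety, the real points of one $G(\C)$-orbit form at most $\beta_r$ orbits of $G(\R)$.
For several groups we find $h(G)$ exactly.

\begin{theorem}\label{thm:exact}
If $p+q\ge3$ is odd, then $h(\Spin(p,q))=\binom{p+q}{p}$.
For the split groups of types $\mathbf{G}_2$ and $\mathbf{F}_4$ we have $h(G)=10=\beta_2$ and $h(G)=126=\beta_4$, respectively.
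\end{theorem}

If $H$ is required to be connected, then the maximum is at most $2^r$, and Theorem \ref{thm:connected} gives its value for every $G$.
We also bound the whole Galois cohomology set of $H$.

\begin{theorem}\label{thm:H1}
If $H$ is an $\R$-subgroup of a connected $\R$-group of rank $r$, then $\#H^1(\R,H)\le 4^r$.
This bound is attained for every $r$.
\end{theorem}

These three theorems rest on an inequality for involutions, Theorem \ref{thm:inv}.
It implies that a closed subgroup of $\OO(n)$ has at most $2^n$ conjugacy classes of elements of order dividing $2$,
and it controls the distribution of their traces.

We compare this with earlier work.
The set $H^1(\R,H)$ was described by Borel and Serre \cite{BS64} for compact $H$ and by Borovoi \cite{Bo} for connected reductive $H$.
Explicit results in the connected case are due to Adams and Ta\"\i bi \cite{AT} and to Borovoi and Timashev \cite{BT1,BT2};
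for quasi-connected groups see \cite{BGR}.
Borovoi and de Graaf \cite{BdG} gave an algorithm for arbitrary $H$,
and Cupit-Foutou and Timashev \cite{CT} described the real orbits in symmetric spaces.
These methods treat one given group or space at a time.
Our Theorem \ref{thm:puzzle} is of the same kind and is proved by standard means.
Its moves go back to Reeder \cite{Re} and \cite{BE}, and they also occur in the equivalence of Vogan diagrams \cite{CH}.

As for bounds, it is immediate from \cite{Bo} that there are at most $2^r$ real orbits when $H$ is connected.
For disconnected $H$ we know of no earlier bound independent of $H$.
The homogeneous space giving equality in Theorem \ref{thm:main} is known from the work of Bhargava and Gross \cite{BG};
what we prove is that no other space has more components.
Theorem \ref{thm:H1} extends the inequality of Borel and Serre \cite{BS53}
by which an elementary abelian $2$-subgroup of a connected compact group of rank $r$ has order at most $4^r$.
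We borrow from them the passage to the normalizer of a torus.
For finite Coxeter groups the bound $2^n$ was proved by Michael, Santos Rego, Schwer, and Varghese \cite{MSSV}.

The plan is as follows.
In Section \ref{sec:compact} we pass to compact groups.
In Sections \ref{sec:puzzle} and \ref{sec:connected} we construct the puzzle and treat connected stabilizers.
In Section \ref{sec:inv} we count involutions, and in Section \ref{sec:torus} we reduce Question \ref{q:2} to sums over involutions of a maximal torus.
These sums are estimated type by type in Sections \ref{sec:A}--\ref{sec:FG}; the delicate case is type $\mathbf{B}_r$.
In Section \ref{sec:end} we complete the proofs and give examples.


\section{Reduction to compact groups}\label{sec:compact}

By an {\em involution} we mean an element of order $1$ or $2$.
The identity component of a Lie group $L$ is denoted by $L^0$.

We use the theorem of Cartan, Iwasawa, Malcev, and Mostow; see \cite[Theorem XV.3.1]{Ho}.
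A Lie group $\mathcal G$ with finitely many components has a maximal compact subgroup $C$, and every compact subgroup is conjugate into $C$.
Moreover, there are a real representation $E$ of $C$ and a smooth map $e\colon E\to\mathcal G$ with $e(c\xi)=c\,e(\xi)\,c^{-1}$ such that
\begin{equation}\label{e:Mostow}
E\times C\to \mathcal G,\qquad (\xi,c)\mapsto e(\xi)\,c
\end{equation}
is a diffeomorphism.

Let $\theta$ denote the complex conjugation, and set $\widehat G=G(\C)\rtimes\langle\theta\rangle$ and $\widehat H=H(\C)\rtimes\langle\theta\rangle$.
Choose maximal compact subgroups $A\subset\widehat H$ and $\Uh\subset\widehat G$ with $\theta\in A\subset\Uh$. Then
\[A=L\rtimes\langle\theta\rangle,\qquad \Uh=U\rtimes\langle\theta\rangle,\]
where $L$ and $U$ are maximal compact subgroups of $H(\C)$ and $G(\C)$.
The group $U$ is connected of rank $r$, and $\pi_0(L)=\pi_0(H(\C))$.
Conversely, every closed $\theta$-stable subgroup $L\subset U$ comes from some $H$, namely, from its Zariski closure.

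Set $K=(U^\theta)^0$ and $M=U/K$.
This is a compact symmetric space on which $\Uh$ acts.
The symmetry at the point $m=gK$ is given by $s_m=g\theta g^{-1}\in\Uh$, and $m$ is an isolated fixed point of $s_m$.
For any closed subgroup $A\subset\Uh$ we set
\begin{equation}\label{e:Sigma}
\Sigma(A)=\{m\in M\mid s_m\in A\},\qquad n(A)=\#\big(A\backslash\Sigma(A)\big).
\end{equation}
Since $s_m$ fixes $m$, the groups $A$ and $A\cap U$ have the same orbits in $\Sigma(A)$.

\begin{lemma}[essentially well-known; cf.\ \cite{BS64,AT}]\label{lem:compact}
There are bijections
\begin{enumerate}
\item[(i)] $\pi_0(X(\R))\cong\pi_0\big((U/L)^\theta\big)\cong L\backslash\Sigma(A)$;
\item[(ii)] $H^1(\R,H)\cong\{\text{$L$-conjugacy classes of involutions in $L\theta$}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $\theta$-equivariant submersion $\widehat G/A\to\widehat G/\widehat H=X(\C)$ induces a submersion, hence an open map, $(\widehat G/A)^\theta\to X(\R)$.
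The fiber over $g\widehat H$ is the fixed locus in $\widehat H/A$ of the involution $g^{-1}\theta g\in\widehat H$.
This involution is conjugate into $A$, so by \eqref{e:Mostow} the fiber is diffeomorphic to a vector space.
Thus our map is bijective on $\pi_0$.
By \eqref{e:Mostow} for $\widehat G$ we have $(\widehat G/A)^\theta\cong E^\theta\times(U/L)^\theta$, which gives the first bijection.

At a point of $(U/L)^\theta$, the tangent space of $U/L$ is a $\theta$-equivariant quotient of $\Lie U$.
Hence the $K$-orbits in $(U/L)^\theta$ are open, and so they are the connected components.
A coset $gL$ is fixed by $\theta$ if and only if $g^{-1}K\in\Sigma(A)$.
The second bijection is $KgL\mapsto Lg^{-1}K$.

(ii) The map $z\mapsto z\theta$ identifies $H^1(\R,H)$ with the set of conjugacy classes of involutions in $H(\C)\theta$.
Every such class meets $A$.
If $y,y'\in A$ and $gy=y'g$ with $g=e(\xi)c$, then $e(\xi)\,cy=e(y'\xi)\,y'c$, whence $cy=y'c$.
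\end{proof}

If $\Sigma(A)\ne\emptyset$, then a conjugate of $A$ contains $\theta$. Therefore
\[h(G)=h(M):=\sup\,\{n(A)\mid A\subset\Uh\text{ a closed subgroup}\}.\]

It is convenient to replace $\Uh$ by other groups.
A {\em symmetry group} of $M$ is a compact Lie group $B$ acting smoothly on $M$,
together with a map $M\to B$, $m\mapsto s_m$, such that $s_{bm}=bs_mb^{-1}$,
the element $s_m$ acts as the symmetry at $m$, and $s_m^2$ is a central involution.
For a closed subgroup $A\subset B$ we define $\Sigma(A)$ and $n(A)$ by \eqref{e:Sigma}.
Since $m$ is an isolated fixed point of $s_m$,
\begin{equation}\label{e:isolated}
\text{every connected subgroup of $B$ that centralizes $s_m$ fixes $m$.}
\end{equation}

\begin{lemma}\label{lem:product}
\begin{enumerate}
\item[(i)] For any symmetry group $B$ of $M$ we have $h(M)=\sup_{A\subset B}n(A)$.
\item[(ii)] $h(M_1\times M_2)\le h(M_1)\,h(M_2)$.
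\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B,B'$ be two symmetry groups, and let $A\subset B$ be closed.
Let $A'\subset B'$ be the closed subgroup of those elements that act on $M$ as some element of $A$ does.
Then $\Sigma(A)\subset\Sigma(A')$, and every $A'$-orbit lies in an $A$-orbit. Hence $n(A)\le n(A')$.

(ii) Let $A\subset B_1\times B_2$, where $B_i$ is a symmetry group of $M_i$.
The projection of $\Sigma(A)$ to $M_1$ lies in $\Sigma(\mathrm{pr}_1A)$, so it consists of at most $h(M_1)$ orbits.
Let $m_1$ be a point of this projection, with stabilizer $A'\subset A$.
If $(m_1,m_2)\in\Sigma(A)$, then $(s_{m_1},s_{m_2})\in A'$.
Thus the fiber over $m_1$ lies in $\Sigma(\mathrm{pr}_2A')$ and consists of at most $h(M_2)$ orbits of $A'$.
\end{proof}


\section{Reeder puzzles for arbitrary stabilizers}\label{sec:puzzle}

Let $A=L\rtimes\langle\theta\rangle$ come from $H$ as above.
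In this section $\Sigma$ is either $\Sigma(A)$ or the set $\Sigma_H$ of all involutions in $L\theta$.
In the second case we set $s_m=m$.
In both cases the group $K_m=(L^{s_m})^0$ fixes $m\in\Sigma$.

Let $S$ be a maximal torus of $L^0$, let $\Pi$ be a basis of its root system, and let $W$ be the Weyl group of $L^0$.
We recall two facts on an involutive automorphism $s$ of $L^0$; see \cite{St} and \cite[Proposition 13.1.2]{Ca}.
\begin{enumerate}
\item[(a)] Some $L^0$-conjugate of $(S,\Pi)$ is $s$-stable.
If $(S,\Pi)$ is $s$-stable, then $(S^s)^0$ is a maximal torus of $((L^0)^s)^0$, and its centralizer in $L^0$ is $S$.
\item[(b)] In that case $W^s$ is generated by the elements $w_J$, where $J$ runs over the orbits of $s$ in $\Pi$,
and $w_J$ is the longest element of the Weyl group of $J$.
\end{enumerate}

\begin{construction}\label{con:puzzle}
Let $N_\Pi$ be the stabilizer of $(S,\Pi)$ in $A$; then $N_\Pi/S=\pi_0(A)$.
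A {\em labeling} is an $S$-orbit $Sm\subset\Sigma$ with $s_m\in N_\Pi$.
Its {\em type} is the image $\sigma$ of $s_m$ in $\pi_0(A)$.
A vertex $\alpha\in\Pi$ is {\em black} for this labeling if $\sigma\alpha=\alpha$ and $s_m$ acts by $-1$ on the root space of $\alpha$.

Let $n_\alpha\in L^0$ be a standard representative of the reflection in $\alpha$.
It is the exponential of an element of the sum of the root spaces of $\pm\alpha$, and $n_\alpha^2=\alpha^\vee(-1)$.
If $\alpha$ is black, then $s_m$ inverts $n_\alpha$, whence
\begin{equation}\label{e:move}
s_{n_\alpha m}=\alpha^\vee(-1)\,s_m .
\end{equation}
The {\em move} $\M_\alpha$ takes $Sm$ to the labeling $Sn_\alpha m$ if $\alpha$ is black, and fixes $Sm$ otherwise.
The group $\pi_0(H(\C))=(N_\Pi\cap L)/S$ acts on the labelings as well.
{\em Equivalence} of labelings is the relation generated by this action and the moves.
\end{construction}

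The labelings form a finite set, which is easy to list.
For $\Sigma_H$, the labelings of type $\sigma$, if there are any, form an affine space over the $\Z/2\Z$-vector space $H^1(\Z/2\Z,S)$,
where the generator acts by $\sigma$.
For $\Sigma(A)$, we keep the classes of those involutions $y$ that become neutral in $H^1(\R,G)$.
The labelings over such a class are the orbits of $S^\sigma$ in $\pi_0(U^y)\simeq\pi_0(G(\R))$.

\begin{theorem}\label{thm:puzzle}
Let $G$ be any connected $\R$-group and $H$ any $\R$-subgroup.
The map $Sm\mapsto Lm$ induces a bijection of the set of equivalence classes of labelings
onto $\pi_0((G/H)(\R))$ if $\Sigma=\Sigma(A)$, and onto $H^1(\R,H)$ if $\Sigma=\Sigma_H$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:compact} the target is $L\backslash\Sigma$.
The map is constant on equivalence classes, and it is surjective by (a).

Let $Sm$ and $Sm'$ be labelings with $m'=lm$, $l\in L$.
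Using the action of $\pi_0(H(\C))$, we may assume that $l\in L^0$; then the labelings have the same type $\sigma$.
The involution $s_m$ preserves both $(S,\Pi)$ and $l^{-1}(S,\Pi)$.
By (a) and the conjugacy of maximal tori in $K_m$, we have $l^{-1}Sl=kSk^{-1}$ for some $k\in K_m$.
Replacing $l$ by $lk$, we may assume that $l$ normalizes $S$.
Its image in $W$ commutes with $\sigma$.
By (b) it remains to show that $w_J$ takes any labeling $Sm$ of type $\sigma$ to an equivalent labeling of type $\sigma$.

If $J$ consists of one black vertex $\alpha$, then $w_J$ acts as $\M_\alpha$.
Otherwise, take $\alpha\in J$ and a root vector $e_\alpha$.
The vector $e_\alpha+s_me_\alpha$ is nonzero and fixed by $s_m$, so the restriction of $\alpha$ to $S_0=(S^\sigma)^0$ is a root of $K_m$.
Let $k\in K_m$ represent the corresponding reflection of $\Lie S_0$.
The element $w_J$ acts on $\Lie S_0$ as the same reflection, because it acts orthogonally, is nontrivial by (a), and fixes the hyperplane $\alpha=0$.
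By (a), $k$ normalizes $S$ and represents $w_J$.
Hence $w_J$ fixes $Sm$.
\end{proof}

\begin{remark}
Let $H$ be connected, simply connected and semisimple, and take $(S,\Pi)$ to be $\theta$-stable.
The labelings for $\Sigma_H$ are then represented by the elements $\prod_k\alpha_k^\vee(-1)^{a_k}\,\theta$,
where $a_k\in\Z/2\Z$ and $\alpha_k$ runs over the $\theta$-fixed simple roots.
Let $\theta$ act on the root space of such a root $\alpha_i$ by $(-1)^{t_i}$.
By \eqref{e:move} the move at $\alpha_i$ is
\[a_i\longmapsto a_i+t_i+\sum\nolimits_k\langle\alpha_i,\alpha_k^\vee\rangle\,a_k .\]
This is the puzzle of \cite[Sections 3 and 4]{BE}.
If $G$ is simply connected and semisimple as well, then $G(\R)$ is connected, and the case $\Sigma=\Sigma(A)$ is the method of \cite[Section 16]{BE}.
\end{remark}


\section{Connected stabilizers}\label{sec:connected}

Let $T_0$ be a maximal torus of $K$, of dimension $r_0$.
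Its centralizer $T$ in $U$ is a maximal torus, and $\theta$ acts on $T/T_0$ by inversion.
Set $W_0=N_U(T_0)/T$ and $W_K=N_K(T_0)/T_0$.
(For semisimple $G$, the index $[W_0:W_K]$ is familiar as the number of open orbits of $G(\R)^0$ in the complex flag variety \cite{Wo}.)

\begin{theorem}\label{thm:connected}
The maximum of $\#\pi_0((G/H)(\R))$ over all connected $\R$-subgroups $H\subset G$ equals $2^{r-r_0}\,[W_0:W_K]$.
It is attained when $H$ is a maximal compact torus, and it does not exceed $2^r$.
\end{theorem}

\begin{proof}
Set $A_0=T_0\times\langle\theta\rangle$.
By \eqref{e:isolated} the torus $T_0$ acts trivially on $\Sigma(A_0)$, so $n(A_0)=\#\Sigma(A_0)$.

Let $L$ be connected, and choose $(S,\Pi)$ to be $\theta$-stable.
After conjugating by $K$, we may assume that $S_0=(S^\theta)^0\subset T_0$.
By Theorem \ref{thm:puzzle} every $L$-orbit in $\Sigma(A)$ contains a point $m$ with $s_m\in S\theta$.
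We have $s_{tm}=t\,\theta(t)^{-1}s_m$ for $t\in S$, and $S=S_0\cdot\{t\,\theta(t)^{-1}\mid t\in S\}$.
So we can achieve $s_m\in S_0\theta$. Thus $n(A)\le\#\Sigma(A_0)$.

We compute $\#\Sigma(A_0)$.
The set $\Sigma(A_0)$ lies in $M^{T_0}=N_U(T_0)/N_K(T_0)$, which consists of $[W_0:W_K]$ orbits of $T$, each isomorphic to $T/T_0$.
For $m\in M^{T_0}$ the element $s_m$ centralizes $T_0$, so $s_m=t_m\theta$ with $t_m\in T$.
Now $tm\in\Sigma(A_0)$ if and only if $t^2t_m=1$ in $T/T_0$, and this equation has $2^{r-r_0}$ solutions.

The number obtained depends only on $\Lie U$ and $\theta$, and it is multiplicative in products.
So it suffices to bound it when $U$ is a torus, which is trivial, and when $U$ is simply connected.
In the latter case $U^\theta$ is connected \cite[Theorem VII.8.2]{He}, so $m\mapsto s_m$ is injective;
and $T_0\theta$ contains only $2^{r_0}$ involutions.
\end{proof}


\section{Conjugacy classes of involutions}\label{sec:inv}

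A compact Lie group is {\em $2$-toral} if it is an extension of a finite $2$-group by a torus.
When such a group acts smoothly on a closed manifold, the Euler characteristics of the manifold and of the fixed locus are congruent modulo $2$.
In particular, there is a fixed point if the Euler characteristic of the manifold is odd.

\begin{lemma}[well-known; cf.\ \cite{BS53}]\label{lem:Sylow}
Let $A$ be a closed subgroup of a compact Lie group $B$.
There is a $2$-toral subgroup $A_2\subset A$ into which every element of $2$-power order of $A$ is conjugate.
It normalizes a maximal torus of $B^0$.
\end{lemma}

\begin{proof}
The manifold of maximal tori of a connected compact group has Euler characteristic $1$.
Hence every element of $2$-power order of $A$ is conjugate into $N_A(S)$, where $S$ is a maximal torus of $A^0$.
We take for $A_2$ the preimage of a Sylow $2$-subgroup of $N_A(S)/S$.
It has a fixed point in the manifold of maximal tori of $B^0$.
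\end{proof}

\begin{notation}
For a linear involution $y$, let $d(y)$ be the dimension of its $(-1)$-eigenspace.
Let $\B_m=\{\pm1\}\wr\Sym_m\subset\OO(m)$ be the group of signed permutations.
An involution $w\in\B_m$ has {\em shape} $(a,b,c)$ if it fixes $a$ basis vectors, negates $b$ of them, and interchanges $c$ pairs of coordinate axes.
Then $d(w)=b+c$.

For $n=2m+e$ with $e\in\{0,1\}$, we write $\R^n$ as the sum of $m$ coordinate planes and $e$ lines, and set
\[N_n=(\OO(2)\wr\Sym_m)\times\OO(1)^e.\]
This is the normalizer of a maximal torus in $\OO(n)$.
The determinant of $\OO(2)$ gives a homomorphism $\varphi\colon N_n\to\B_m$ with abelian kernel.
Let $y\in N_n$ be an involution such that $\varphi(y)$ has shape $(a,b,c)$.
Then $y$ acts by reflections in $b$ planes, interchanges $c$ pairs of planes, and acts by $\pm1$ in the remaining $a$ planes and $e$ lines.
We call these $a+e$ numbers $\pm1$ the {\em signs} of $y$.
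\end{notation}

\begin{lemma}\label{lem:lift}
Let $A\subset N_n$ be a closed subgroup, and let $w\in\B_m$ be an involution of shape $(a,b,c)$.
The involutions $y\in A$ with $\varphi(y)=w$ and with given signs meet at most $2^{b+c}$ conjugacy classes of $A$.
\end{lemma}

\begin{proof}
Let $y_0$ be one of them. Then they form the coset $Zy_0$,
where $Z$ consists of the elements of $A\cap\ker\varphi$ that are inverted by $y_0$ and act trivially in the $a$ planes and $e$ lines.
The group $Z$ is a closed subgroup of a torus of dimension $b+c$, so $\#(Z/Z^2)\le2^{b+c}$.
Conjugation by $g\in Z$ acts on $Zy_0$ as multiplication by $g^2$.
\end{proof}

For $f,g\in\Z[x]$ we write
\[f\preceq g\quad\text{if all coefficients of $(1+x)(g-f)$ are nonnegative.}\]
Such inequalities can be added, and they can be multiplied by polynomials with nonnegative coefficients.
We call a triple $(u,v,z)$ of polynomials with nonnegative coefficients {\em admissible} if
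\[z\preceq uv,\qquad 2z\preceq v^2,\qquad 2z^2\preceq u^2v^2.\]
Our basic example is
\begin{equation}\label{e:basic}
u=1+x^2,\qquad v=2x,\qquad z=2x^2.
\end{equation}
Indeed, here $(1+x)(uv-z)=2x+2x^4$, $2z=v^2$, and $u^2v^2-2z^2=4x^2+4x^6$.
Note that $u+v=(1+x)^2$.

Given a triple, we define the {\em weight} of an involution $w$ of shape $(a,b,c)$ by
\[\wt(w)=u^av^bz^c\ \text{ if }c\le1,\qquad \wt(w)=2\,u^av^bz^c\ \text{ if }c\ge2.\]
The factor $2$ will be needed in Section \ref{sec:B}.
The symbol $\sum_{[w]}$ denotes a sum over conjugacy classes of involutions.
We shall use that a finite subgroup of $\OO(m)$ has at most $m$ classes of reflections.
This holds because the reflections generate a reflection group of rank at most $m$, in which each of them is conjugate to a simple one.

\begin{proposition}\label{prop:weights}
For every $2$-subgroup $P\subset\B_r$ and every admissible triple we have
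\[\sum_{[w]\subset P,\ d(w)\ge2}\wt(w)\ \preceq\ (u+v)^r-u^r-r\,u^{r-1}v .\]
\end{proposition}

\begin{proof}
We use induction on $r$. For $r\le1$ both sides vanish.
Let $r=2m+e\ge2$. The triple
\[u'=u^2+v^2,\qquad v'=2uv,\qquad z'=4z^2\]
is again admissible, because
\[z'=2z\cdot2z\preceq v^2v'\preceq u'v',\qquad 2z'\preceq4u^2v^2=v'^2,\qquad 2z'^2=2z'\,(2z)^2\preceq v'^2v^4\preceq u'^2v'^2 .\]

A Sylow $2$-subgroup of $\B_r$ lies in $N_r$, so we may assume that $P\subset N_r$. Set $P'=\varphi(P)\subset\B_m$.
Let $w\in P$ be an involution of shape $(a,b,c)$, and let $w'=\varphi(w)$ have shape $(a',b',c')$.
We split $u^av^bz^c$ into factors.
A plane with sign $+1$ or $-1$ gives $u^2$ or $v^2$, and the line gives $u$ or $v$; let $\pi(w)$ be the product of these factors.
A plane in which $w$ is a reflection gives $uv$ or $z\preceq uv$.
A pair of interchanged planes gives $z^2$.
If $c\ge2$, then either $c'\ge1$, or two planes give the factor $z$, and we can use $2z^2\preceq u^2v^2$.
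In all cases
\[\wt(w)\preceq\pi(w)\,(uv)^{b'}(2z^2)^{c'}.\]
By Lemma \ref{lem:lift}, the classes represented by involutions over $w'$ with given signs have total weight $\preceq\pi(w)\,v'^{\,b'}z'^{\,c'}$.
The sum of these bounds over all choices of signs is
\begin{equation}\label{e:fiber}
(u+v)^e\,u'^{\,a'}v'^{\,b'}z'^{\,c'}.
\end{equation}
Now we let $w'$ run over representatives of the classes of $P'$, and we discard the choices of signs for which $d(w)\le1$.

If $w'=1$, we discard the choices in which all planes have sign $+1$. What remains of \eqref{e:fiber} is
\[R_0=(u+v)^eu'^{\,m}-u^r-e\,u^{r-1}v .\]

If $w'$ has shape $(m-1,1,0)$, we discard the choice in which all signs are $+1$. What remains is
\[R_1=(u+v)^eu'^{\,m-1}v'-2u^{r-1}v\ \succeq\ 0.\]
If $w'$ has shape $(m-2,0,1)$, then $z'\preceq v^2v'=(u'-u^2)v'$ shows that \eqref{e:fiber} is again $\preceq R_1$.
There are at most $m$ classes of these two shapes together, so they contribute $\preceq mR_1$.

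By the induction hypothesis for $P'$ and $(u',v',z')$, the classes with $d(w')\ge2$ contribute
\[\preceq R_2=(u+v)^e\big((u'+v')^m-u'^{\,m}-m\,u'^{\,m-1}v'\big).\]
Since $u'+v'=(u+v)^2$, we have $R_0+mR_1+R_2=(u+v)^r-u^r-r\,u^{r-1}v$.
\end{proof}

\begin{theorem}\label{thm:inv}
For a closed subgroup $A\subset\OO(n)$, set $F_A(x)=\sum_{[y]\subset A}x^{d(y)}$. Then
\[F_A\preceq(1+x)^n.\]
In particular, $F_A(x)\le(1+x)^n$ for real $x\ge0$, the group $A$ has at most $2^n$ classes of involutions,
and at most $\binom{n+1}{k}$ of them have $d(y)=k$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Sylow} we may assume that $A\subset N_n$ is $2$-toral, where $n=2m+e$.
Take the triple \eqref{e:basic}. By Lemma \ref{lem:lift},
\[F_A\preceq(1+x)^e\sum_{[w]\subset\varphi(A)}u^av^bz^c .\]
The identity contributes $u^m$ to the sum.
There are at most $m$ classes of reflections, each contributing $\preceq u^{m-1}v$.
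By Proposition \ref{prop:weights} the whole sum is $\preceq(u+v)^m=(1+x)^{2m}$.
\end{proof}

\begin{example}\label{ex:Q8}
Let $A\subset\SO(4)$ be the image of $Q_8\times Q_8\subset\Sp(1)\times\Sp(1)$, where $Q_8$ is the quaternion group.
Then $F_A=1+9x^2+x^4$, while $\binom42=6$.
Thus the factor $1+x$ in the definition of $\preceq$ cannot be omitted.
\end{example}


\section{Reduction to the normalizer of a torus}\label{sec:torus}

Let $B$ be a symmetry group of $M$.
In Lemma \ref{lem:Sylow}, every $A$-orbit in $\Sigma(A)$ meets $\Sigma(A_2)$, so $n(A)\le n(A_2)$.
Therefore, {\em in Sections \ref{sec:torus}--\ref{sec:FG} we assume that $A$ is $2$-toral and normalizes a maximal torus $T$ of $B^0$.}
After a conjugation we can take for $T$ any given maximal torus.
The image $P$ of $A$ in the orthogonal group of $\Lie T$ is a finite $2$-group.

For an involution $w\in P$, let $\X_w$ be the set of $T$-orbits of points $m\in M$ such that $s_m$ normalizes $T$ and acts on it as $w$.
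(Sets of this kind are familiar from the theory of orbits in flag varieties; see \cite{AdC}.)
The group $A$ acts on the union of the sets $\X_w$.

\begin{proposition}\label{prop:torus}
Give each $A$-orbit in $\bigsqcup_{w\in P}\X_w$ that meets $\X_w$ the multiplicity $2^{d(w)}$.
Then $n(A)$ is at most the sum of these multiplicities. In particular,
\[n(A)\le\sum_{[w]\subset P}2^{d(w)}\,\#\X_w .\]
\end{proposition}

\begin{proof}
Set $C=A\cap T$. Let $m\in\Sigma(A)$ and $Tm\in\X_w$.
It suffices to show that $Tm\cap\Sigma(A)$ consists of at most $2^{d(w)}$ orbits of $C$.
We have $s_{tm}=t\,w(t)^{-1}s_m$, so $tm\in\Sigma(A)$ if and only if $tC\in(T/C)^w$.
The group $(T^w)^0$ fixes $m$ by \eqref{e:isolated}, and it maps onto the identity component of $(T/C)^w$.
So the number of orbits is at most $\#\pi_0((T/C)^w)$.

Write $T/C=T_+T_-$, where $w$ is trivial on the subtorus $T_+$ and inverts the subtorus $T_-$.
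Then $(T/C)^w$ is generated by $T_+$ and the involutions of $T_-$, and $\dim T_-\le d(w)$.
\end{proof}

\begin{corollary}\label{cor:sc}
Let $U$ be simply connected and $B=\Uh$.
Let $Q^\vee$ be the coroot lattice, and let $k(w)$ be the rank of $w-1$ on $Q^\vee/2Q^\vee$. Then
\[n(A)\le\sum_{[w]}2^{\,r-k(w)},\]
where the sum is over the classes of involutions of $P$ that lie in the image of $A\smallsetminus U$.
\end{corollary}

\begin{proof}
A lattice with an involution is a direct sum of $a$ trivial lattices $\Z$, of $b$ lattices $\Z$ with action $-1$,
and of $k$ lattices $\Z^2$ with interchanged coordinates; see \cite[Appendix A]{BT2}.
For $(Q^\vee,w)$ we have $k=k(w)$, $d(w)=b+k$, and $r=a+b+2k$.
Since $U^\theta$ is connected, the map $m\mapsto s_m$ embeds $\X_w$ into the set of $T$-conjugacy classes of involutions in one coset of $T$.
If this set is nonempty, it is a torsor under $H^1(\Z/2\Z,T)$, which has order $2^a$.
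Finally, $a+d(w)=r-k(w)$.
\end{proof}

We record some properties of the numbers $\beta_r$. For $r=1,\dots,8$ they are
\[3,\quad10,\quad35,\quad126,\quad462,\quad1716,\quad6435,\quad24310.\]
We have $\beta_0=1$, and the ratio $\beta_{r+1}/\beta_r=4-\frac{2}{r+2}\ge3$ increases with $r$. Hence
\begin{equation}\label{e:beta}
3^r\le\beta_r,\qquad\beta_k\beta_l\le\beta_{k+l},\qquad\beta_{2k}/\beta_k^2\ \text{ increases with }k.
\end{equation}

\begin{proposition}\label{prop:complex}
Let $U=U_1\times U_1$, where $U_1$ is simply connected of rank $l$, and let $\theta$ interchange the factors,
so that $M=U_1$ with $s_g(g')=g\,g'^{-1}g$.
Then $h(M)\le2^l\beta_l\le\beta_{2l}$. If $U_1=\Sp(2)$, then $h(M)\le24$.
\end{proposition}

\begin{proof}
The involutions in Corollary \ref{cor:sc} have the form $w_f(\xi,\eta)=(f^{-1}\eta,f\xi)$, where $f$ lies in the Weyl group of $U_1$.
They satisfy $k(w_f)=d(w_f)=l$.
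By Theorem \ref{thm:inv} they form at most $\binom{2l+1}{l}=\beta_l$ classes, whence the first assertion.

For $\Sp(2)$ the Weyl group is dihedral of order $8$, and we must show that there are at most $6$ classes.
We may assume that $P$ contains at least seven of the eight elements $w_f$.
Then for each $w_f\in P$ there is $w_g\in P$ such that $gf^{-1}$ has order $4$, and so $w_gw_fw_g=w_{gf^{-1}g}=w_{-f}$.
Thus there are at most $4$ classes.
\end{proof}

In Sections \ref{sec:A}--\ref{sec:FG} the group $G$ is simply connected and absolutely simple.
If it is compact, then $M$ is a point and $h(G)=1$, so we assume that it is noncompact.
For the list of the spaces $M$ see \cite[Chapter X]{He}.
We include $\mathbf{A}_1$ and $\mathbf{C}_2$ in type $\mathbf{B}$, and $\mathbf{A}_3$ in type $\mathbf{D}$.


\section{Groups of type $\mathbf{A}_r$}\label{sec:A}

\begin{proposition}
If $G$ is of type $\mathbf{A}_r$ with $r\ne1,3$, then $h(G)\le\beta_r$.
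\end{proposition}

\begin{proof}
We have $P\subset\Sym_{r+1}\times\{\pm1\}$. Let $P_1\subset\Sym_{r+1}\subset\OO(r)$ be its projection.
The involutions in Corollary \ref{cor:sc} are of the form $\pm\sigma$ with $\sigma\in P_1$, where the sign depends only on $G$.
So their classes inject into those of $P_1$. Clearly $k(-\sigma)=k(\sigma)$.

The permutation $\sigma$ is a product of $d(\sigma)$ disjoint transpositions,
and $Q^\vee/2Q^\vee$ is the space of vectors with sum $0$ in $(\Z/2\Z)^{r+1}$.
Hence $k(\sigma)=d(\sigma)$, except that $k(\sigma)=d(\sigma)-1$ when $2d(\sigma)=r+1$.
For even $r$, Theorem \ref{thm:inv} gives $n(A)\le2^rF_{P_1}(1/2)\le3^r\le\beta_r$.
For odd $r\ge5$, there are at most $2^r$ exceptional classes, and each of them adds $2^{(r-1)/2}$. Thus
\[n(A)\le3^r+2^{(3r-1)/2}\le371\cdot3^{r-5}\le\beta_r .\qedhere\]
\end{proof}


\section{Groups of type $\mathbf{B}_r$}\label{sec:B}

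Here $G=\Spin(2j,\,2r+1-2j)$ with $1\le j\le r$, and $M$ is the manifold of oriented $2j$-dimensional subspaces of $\R^{2r+1}$.
We take $B=\SO(2r+1)$, with $s_m$ acting by $-1$ on $m$ and by $+1$ on $m^\perp$.

\begin{theorem}\label{thm:B}
$h(G)=\binom{2r+1}{2j}$.
\end{theorem}

\begin{proof}
For the group of diagonal matrices in $B$, the set $\Sigma$ consists of the oriented coordinate subspaces,
and the two orientations of each subspace form one orbit. This gives the lower bound.

We prove the upper bound.
Write $\R^{2r+1}=V_1\oplus\dots\oplus V_r\oplus\R$ with planes $V_i$, and let $T=\SO(2)^r$.
Its normalizer in $B$ is $N_{2r}$, acting on the last line by the determinant, and $P=\varphi(A)\subset\B_r$.
We estimate the sum of multiplicities in Proposition \ref{prop:torus}. Set
\[\lambda=\binom{r-1}{j-1},\qquad\mu=\binom{r-2}{j-1},\qquad\nu=\binom{r-2}{j-2}.\]
We use $\mu$ and $\nu$ only when $r\ge2$, and then $\lambda=\mu+\nu$.

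\smallskip
{\em Step 1: the sets $\X_w$.}
Let $w$ have shape $(a,b,c)$.
An involution $y\in N_{2r}$ over $w$ is determined up to $T$-conjugacy by its $a$ signs.
If $i$ of them are $-1$, then the $(-1)$-eigenspace of $y$ in $\R^{2r+1}$ has dimension $2i+b+2c$ or $2i+b+2c+1$, whichever is even.
Let $f(w)$ be the number of choices of signs for which this dimension is $2j$.
Then $2^{d(w)}f(w)$ is the coefficient of $x^{2j}$ in $(1+x)\,u^av^bz^c$, where $(u,v,z)$ is the triple \eqref{e:basic}.

The eigenspace has two orientations, so $\#\X_w\le2f(w)$.
If $b>0$, then $y$ is a reflection in some $V_i$.
The element of $T$ acting by $-1$ on $V_i$ and trivially elsewhere commutes with $y$ and reverses the orientation of the eigenspace.
Hence $\#\X_w=f(w)$ when $b>0$.

\smallskip
{\em Step 2: the terms with $d(w)\ge2$.}
For these terms $b>0$ or $c\ge2$.
So $2^{d(w)}\#\X_w$ is at most the coefficient of $x^{2j}$ in $(1+x)\wt(w)$.
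By Proposition \ref{prop:weights} their sum is at most the coefficient of $x^{2j}$ in
\[(1+x)\big((1+x)^{2r}-(1+x^2)^r-2rx(1+x^2)^{r-1}\big),\]
which is $\binom{2r+1}{2j}-\binom rj-2r\lambda$.
It remains to show that the identity and the reflections together contribute at most $\binom rj+2r\lambda$.

\smallskip
{\em Step 3: the identity.}
The set $\X_1$ consists of the subspaces $V_J=\bigoplus_{i\in J}V_i$, $\#J=j$, each with two orientations.
Call $J$ {\em rigid} if $P$ preserves $V_J$ together with its orientation.
All other points of $\X_1$ lie in orbits of length at least $2$.
So the identity contributes at most $\binom rj$ plus the number of rigid sets.

\smallskip
{\em Step 4: the reflections.}
A reflection in $\B_r$ is either {\em short}, negating one coordinate $i$, or {\em long}, interchanging two axes $i$ and $k$.
We call $\{i\}$, respectively $\{i,k\}$, its support.
Since $P$ is a $2$-group, the supports of two long reflections of $P$ are equal or disjoint.
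We partition $\{1,\dots,r\}$ into {\em blocks}: these two-element supports and the remaining single indices.

Define the {\em cost} of a block $I$ as the contribution of the classes of reflections of $P$ having a representative supported in $I$,
plus the number of rigid sets meeting $I$.
Every rigid set meets some block, because $j\ge1$.
So it suffices to prove that the cost of $I$ is at most $2\lambda\cdot\#I$.
By Step 1, a class of short reflections contributes at most $2\lambda$, and a class of long reflections at most $4\mu$.

Let $I=\{i\}$.
If the short reflection at $i$ lies in $P$, then no rigid set contains $i$, and the cost is at most $2\lambda$.
Otherwise the cost is at most the number $\lambda$ of sets $J$ containing $i$.

Let $I=\{i,k\}$.
A rigid set meeting $I$ contains $I$, so there are at most $\nu$ such sets.
If $P$ has only one reflection supported in $I$, then the cost is at most $4\mu+\nu$.
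Otherwise $P$ contains both long reflections with support $I$,
because a short reflection supported in $I$ conjugates one of them to the other.

We claim that in this case the class of each of them contributes at most $2\mu$.
By symmetry it suffices to consider the transposition $w$ of $i$ and $k$.
Identify $V_i\oplus V_k$ with $\C^2$.
Every element of $\X_w$ contains a point $m$ for which $s_m$ acts on $\C^2$ by $(\xi,\eta)\mapsto(\eta,\xi)$.
The other long reflection is represented by the map $(\xi,\eta)\mapsto(\bar\eta,\bar\xi)$, extended by the identity.
This map preserves the plane $\{(\xi,-\xi)\}$ and reverses its orientation.
So it takes $m$ to the same subspace with the opposite orientation.
Thus $\X_w$ meets at most $f(w)=\mu$ orbits, each of multiplicity $2$, which proves the claim.

If $P$ has no short reflection supported in $I$, then the cost is at most $2\mu+2\mu+\nu$.
If it has one, then the two long reflections are conjugate, and so are the two short ones.
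The cost is then at most $2\mu+2\lambda+\nu=4\mu+3\nu$.
In all cases it is at most $4\mu+4\nu=4\lambda$, as required.
\end{proof}


\section{Groups of types $\mathbf{C}_r$ and $\mathbf{D}_r$}\label{sec:CD}

\begin{proposition}
If $G$ is of type $\mathbf{C}_r$ or $\mathbf{D}_r$ with $r\ge3$, then $h(G)\le\beta_r$.
\end{proposition}

We prove this in the following three subsections.

\subsection{The groups $\Spin(p,q)$ with $p+q=2r$}\label{ss:even}
Here $M$ is the manifold of oriented $p$-dimensional subspaces of $\R^{2r}$.
We take $B=\OO(2r)$, with $s_m$ acting by $+1$ on $m$ and by $-1$ on $m^\perp$.
The map $m\mapsto m\oplus\R$ embeds $M$ into the corresponding space for $\Spin(p+1,q)$.
It is compatible with the embedding $\OO(2r)\subset\OO(2r+1)$ and with the maps $m\mapsto s_m$.
By Theorem \ref{thm:B} we obtain $h(G)\le\binom{2r+1}{q}\le\beta_r$.

\subsection{The groups $\Sp(p,q)$ and $\Spin^*(2r)$}
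In the first case $M$ is a conjugacy class of elements $y$ with $y^2=1$ in the compact group $B=\Sp(r)$.
In the second case it is a conjugacy class of elements $y$ with $y^2=-1$ in $B=\SO(2r)$. In both cases $s_y=y$.

The normalizer of $T$ lies in $N\wr\Sym_r$, where $N$ is the normalizer of a circle in $\Sp(1)$, respectively $N=\OO(2)$.
The elements of $N\smallsetminus N^0$ have square $-1$ in the first case and $+1$ in the second.
So if $\X_w\ne\emptyset$, then $w\in\B_r$ has shape $(a,0,c)$.
An element $y\in M$ over $w$ is determined up to $T$-conjugacy by its $a$ diagonal entries in $N^0$, and each of them has two possible values.
Thus $2^{d(w)}\#\X_w\le2^{c+a}=2^{r-d(w)}$.
By Proposition \ref{prop:torus} and Theorem \ref{thm:inv},
\[n(A)\le2^rF_P(1/2)\le3^r\le\beta_r .\]

\subsection{The split group $\Sp(2r,\R)$}
Here $M=M_r=\{y\in\Sp(r)\mid y^2=-1\}$, $B=\Sp(r)$, and $s_y=y$.
We prove $h(M_r)\le\beta_r$ by induction. The cases $r=1,2$ are contained in Theorem \ref{thm:B}.
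Let $P_1$ be the image of $A$ in $\Sym_r$.

If $P_1$ is intransitive, then $A\subset\Sp(k)\times\Sp(r-k)$ and $\Sigma(A)\subset M_k\times M_{r-k}$ for some $0<k<r$.
We conclude by Lemma \ref{lem:product} and \eqref{e:beta}.

If the $2$-group $P_1$ is transitive, then the stabilizer of a point lies in a subgroup of index $2$.
Hence $r=2k$ with $k\ge2$, and $A\subset\Sp(k)\wr\Sym_2$.
The elements of $M_r$ in this group form the union of $M_k\times M_k$ and of the set of matrices
\[y_g=\begin{pmatrix}0&-g^{-1}\\ g&0\end{pmatrix},\qquad g\in\Sp(k).\]
Since $y_g\,y_{g'}\,y_g^{-1}=y_{gg'^{-1}g}$, the latter set is the symmetric space $\Sp(k)$ of Proposition \ref{prop:complex}.
For $k=2$ we obtain $n(A)\le10^2+24<\beta_4$.
For $k\ge3$, using \eqref{e:beta}, we obtain
\[n(A)\le\beta_k^2+2^k\beta_k\le\big(1+\tfrac{8}{35}\big)\beta_k^2<\tfrac{126}{100}\,\beta_k^2\le\beta_{2k}.\]


\section{Groups of types $\mathbf{E}_6$, $\mathbf{E}_7$, and $\mathbf{E}_8$}\label{sec:E}

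\begin{lemma}
Let $w$ be an involutive automorphism of a root system $R$ of type $\mathbf{E}_r$.
If $k(w)=0$, then $w=\pm1$. If $k(w)=1$, then $w$ or $-w$ is a reflection.
\end{lemma}

\begin{proof}
We identify roots with coroots.
Let $Q_\pm\subset Q^\vee$ be the sublattices on which $w=\pm1$. The index of $Q_+\oplus Q_-$ in $Q^\vee$ is $2^{k(w)}$.
Set $R'=R\cap(Q_+\oplus Q_-)$.
Since roots are shortest nonzero vectors, each root of $R'$ lies in $Q_+$ or in $Q_-$, and hence so does each irreducible component of $R'$.
If the index is $1$, then $R'=R$ and $w=\pm1$.

If the index is $2$, then $R'$ is the root system of the fixed subalgebra of an inner automorphism of order $2$.
The possible types are $\mathbf{A}_1\mathbf{A}_5$ and $\mathbf{D}_5$ for $r=6$;
$\mathbf{A}_7$, $\mathbf{A}_1\mathbf{D}_6$, and $\mathbf{E}_6$ for $r=7$;
$\mathbf{D}_8$ and $\mathbf{A}_1\mathbf{E}_7$ for $r=8$; see \cite[Chapter X]{He}.
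Each of them has a component of rank at least $r-1$. Hence $d(w)$ is $1$ or $r-1$.
\end{proof}

\begin{proposition}
If $G$ is of type $\mathbf{E}_r$, then $h(G)<\beta_r$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:inv} the group $P$ has at most $2^r$ classes of involutions.
At most two of them have $k(w)=0$.
Counting the reflections in $\{\pm1\}P$, we see that at most $2r$ of them have $k(w)=1$.
Corollary \ref{cor:sc} gives
\[n(A)\le2^{r-2}\,(2^r+2r+6).\]
For $r=6,7,8$ the right-hand side is $1312$, $4736$, $17792$, respectively, which is less than $\beta_r$.
\end{proof}


\section{Groups of types $\mathbf{F}_4$ and $\mathbf{G}_2$}\label{sec:FG}

For these types $M$ is a conjugacy class of elements of order $2$ in $B=U$, and $s_y=y$.

\begin{proposition}\label{prop:F4}
For the split group of type $\mathbf{F}_4$ we have $h(G)=126$. For the other noncompact form we have $h(G)\le10$.
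\end{proposition}

\begin{proof}
The Euler characteristic of $U/\Spin(9)$ is $1152/384=3$, so we may assume that the $2$-toral group $A$ lies in $\Spin(9)$.
The elements of order $2$ in $\Spin(9)$ form three classes:
the central element $-1$, and the classes $M_4$ and $M_8$ of Clifford products of $4$ and of $8$ orthonormal vectors.
The classes $M_4$ and $M_8$ are the spaces of Section \ref{sec:B} with $r=4$ and $2j=4,8$.
So $h(M_4)=126$ and $h(M_8)=9$.

As a module over $\Spin(9)$, the algebra $\Lie U$ is the sum of $\bigwedge^2\R^9$ and the spin module of dimension $16$.
The traces of the three classes on it are therefore $20$, $-4$, and $20$.
The group $U$ has two classes of elements of order $2$, with traces $-4$ (the split form) and $20$.
Thus $M\cap\Spin(9)$ is $M_4$ for the split form, and $\{-1\}\cup M_8$ for the other form.
Now we apply Lemma \ref{lem:product}(i) to the symmetry group $\Spin(9)$ of $M_4$ and $M_8$.
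\end{proof}

\begin{proposition}\label{prop:G2}
For the split group of type $\mathbf{G}_2$ we have $h(G)=10$.
\end{proposition}

\begin{proof}
Here $M$ consists of all elements of order $2$ in $U$.
The Euler characteristic of $U/\SO(4)$ is $3$, so we may assume that $A\subset\SO(4)$.
The noncentral involutions of $\SO(4)$ are the symmetries of the manifold $S^2\times S^2$ of oriented planes in $\R^4$.
By Theorem \ref{thm:B} we have $h(S^2)=3$, so by Lemma \ref{lem:product} those lying in $A$ form at most $9$ classes.
Together with $-1$ we obtain $n(A)\le10$.
Equality holds for the group of Example \ref{ex:Q8}.
\end{proof}


\section{Bounds for arbitrary homogeneous spaces}\label{sec:end}

\subsection{Proofs of the theorems of the Introduction}

Theorem \ref{thm:exact} is the union of Theorem \ref{thm:B} and Propositions \ref{prop:F4} and \ref{prop:G2}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
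By Lemma \ref{lem:compact} we must bound $\#\pi_0((U/L)^\theta)$.
The group $U$ has a finite covering by the product of its connected center and the universal covering of its derived group, and $\theta$ lifts to this product.
We replace $U$ by the product and $L$ by its preimage; this does not change $U/L$.

Now $U$ is a product of $\theta$-stable factors of three kinds:
a torus, simply connected simple groups, and pairs of simply connected simple groups interchanged by $\theta$.
The space $M$ decomposes accordingly.
By Lemma \ref{lem:product}(ii) and \eqref{e:beta} it suffices to treat one factor.
If $U$ is a torus, then so is $U/L$, and $(U/L)^\theta$ has at most $2^r\le\beta_r$ components, as in the proof of Proposition \ref{prop:torus}.
The simple factors were treated in Sections \ref{sec:A}--\ref{sec:FG}, and the pairs in Proposition \ref{prop:complex}.

By Theorem \ref{thm:B} the bound is attained for $G=\Spin(r+1,r)$.
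\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H1}]
By Lemma \ref{lem:compact}(ii) we must count the classes of involutions of $A$ outside $U$.
By Lemma \ref{lem:Sylow} we may assume that $A$ normalizes a maximal torus $T$ of $U$.
Its image $P\subset\OO(r)$ has at most $2^r$ classes of involutions $w$, by Theorem \ref{thm:inv}.
The involutions of $A\smallsetminus U$ over a given $w$, if there are any, form a coset of $Z=\{t\in A\cap T\mid w(t)=t^{-1}\}$.
As in Lemma \ref{lem:lift}, they meet at most $\#(Z/Z^2)\le2^r$ classes.

For the diagonal subgroup $H\simeq\mu_2^{2r}$ of $\SO(2r+1)$ we have $\#H^1(\R,H)=4^r$.
\end{proof}

\subsection{Example with $\SO(p,q)$}
Let $X$ be the variety of ordered orthogonal decompositions into lines of a quadratic space of signature $(p,q)$.
It is a homogeneous space of $\SO(p,q)$, and hence of $\Spin(p,q)$, with finite stabilizer.
Equivalently, it is the variety of self-adjoint operators with a given characteristic polynomial having distinct real roots, as in \cite{BG}.
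The set of indices of the $p$ positive lines is locally constant on $X(\R)$, and it takes $\binom{p+q}{p}$ values.
When $p+q$ is odd, Theorem \ref{thm:B} says that no homogeneous space of $\Spin(p,q)$ has more components.

When $p+q\ge6$ is even and $p\ge q\ge1$, this example and Subsection \ref{ss:even} give
\[\binom{p+q}{q}\le h(\Spin(p,q))\le\binom{p+q+1}{q}<2\binom{p+q}{q}.\]
We have not determined the exact value of $h(G)$ for these groups, nor for the remaining groups of types $\mathbf{A}$, $\mathbf{C}$, $\mathbf{D}$, and $\mathbf{E}$.

\subsection{Example with $\mathbf{E}_8$}
Let $G$ be split of type $\mathbf{E}_8$. Then $r_0=r$, and $K$ is of type $\mathbf{D}_8$, so $[W_0:W_K]=135$.
In \cite[Section 16]{BE} it is shown that $(G/H)(\R)$ has $4$ components for one subgroup $H$ of type $\mathbf{A}_4\mathbf{A}_4$.
By Theorem \ref{thm:connected} the maximum over all connected $H$ is exactly $135$,
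and by Section \ref{sec:E} no subgroup gives more than $17792$.


\end{document}
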